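\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Claim}[Theorem]{Claim}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}

\newcommand{\om}{\omega}
\newcommand{\Pw}{\mathcal{P}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\KP}{\mathsf{KP}}
\newcommand{\KPL}{\mathsf{KP}+V{=}L}
\newcommand{\ACA}{\mathsf{ACA}_0}
\newcommand{\PCA}{\boldsymbol{\Pi}^1_1\text{-}\mathsf{CA}_0}
\newcommand{\PPCA}{\boldsymbol{\Pi}^1_2\text{-}\mathsf{CA}_0}
\newcommand{\SAC}{\boldsymbol{\Sigma}^1_2\text{-}\mathsf{AC}_0}
\newcommand{\PMI}{\boldsymbol{\Pi}^1_2\text{-}\mathsf{MI}}
\newcommand{\Th}{\operatorname{Th}}
\newcommand{\wfo}{\operatorname{wfo}}
\newcommand{\rst}{\upharpoonright}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title[$\Sigma^0_3$ determinacy and monotone induction]
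{$\Sigma^0_3$ determinacy and $\boldsymbol{\Pi}^1_2$ monotone induction:
a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Hachtman's theorem that, over $\PCA$, lightface
$\Sigma^0_3$ determinacy holds exactly when boldface $\boldsymbol{\Pi}^1_2$
monotone induction has a countably coded $\beta$-model. The proof needs no
$\Sigma_2$-nestings, fine structure, or quasistrategies.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to simplify the proof of the following theorem.

\begin{Theorem}[Hachtman \cite{Ha}]\label{main}
Over $\PCA$, the following are equivalent.
\begin{enumerate}
\item Every lightface $\Sigma^0_3$ game is determined.
\item There is a countably coded $\beta$-model of $\PMI$, the scheme of
$\boldsymbol{\Pi}^1_2$ monotone induction.
\item For some countable ordinal $\gamma$, $\Pw(\om)\cap L_\gamma$ is a
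$\beta$-model of $\PMI$.
\end{enumerate}
\end{Theorem}

The theorem continues the calibration of $\Sigma^0_1$ determinacy by Steel
\cite{St} and of $\Sigma^0_2$ determinacy by Tanaka \cite{Ta}. Welch \cite{We}
had shown that $\Sigma^0_3$ determinacy follows from $\Pi^1_3$ comprehension but
not from $\Delta^1_3$ comprehension, and Montalb\'an and Shore \cite{MS}
obtained analogous bounds for finite differences of $\Pi^0_3$ sets. Welch also
located the winning strategies in $L$, by means of illfounded models carrying an
\emph{infinite depth $\Sigma_2$-nesting}. See \cite{We2} for this result, and
\cite{We2,We3} for its connection with infinite time Turing machines.

Hachtman's proof has three parts. A version of Welch's game, in which the
players build two models of $V=L$ that are then compared, yields a nesting with
the help of uniform $\Sigma_2$ Skolem functions. The nesting yields $\PMI$
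through an analysis, inspired by Martin \cite{Ma}, of a doubly indexed array of
iterates of monotone $\boldsymbol{\Sigma}^1_1$ approximations to the given
operator. Finally, $\PMI$ supports a recursive construction of the
quasistrategies in Davis's proof of determinacy \cite{Da}.

We shorten all three parts. In our game only Player II builds a model. Player I
plays an arbitrary real, and wins if it computes either the jump of II's theory
or a descending sequence of her ordinals. From the resulting model we obtain
$\PMI$ directly: we run the induction at one nonstandard level of $L$, and check
that it stops at a standard stage with the correct answer. In the proof of
determinacy, the quasistrategy of Davis's lemma is replaced by an open set read
off from the prewellorder of an induction.

Several ideas are borrowed. Section~\ref{sec:det} follows the plan of \cite{Da},
with a variant of the operator in \cite[\S2]{Ha}; such operators go back to
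Wolfe \cite{Wo}. Lemma~\ref{reflect} is Welch's descent along witnesses to
$\Sigma_2$ sentences \cite{We}, with parameters added. Bounding the universal
quantifier of an operator, and the reflection of a closed set that ends the
proof of Lemma~\ref{closure}, are taken from \cite[\S3]{Ha}. Games in which
theories are played originate with Friedman \cite{Fr}, and the use of
arithmetical substitutes for wellfoundedness of their term models is familiar
from \cite{We,MS,MST}. No theorem of these papers is assumed below. We use only
textbook facts, which are recalled in the sections that need them.

We identify finite sequences and formulas with their codes in $\om$, and write
$y'$ for the Turing jump of a real $y$. An operator $\Phi$ on subsets of $\om$
is \emph{monotone} if $X\subseteq Y$ implies $\Phi(X)\subseteq\Phi(Y)$. An
\emph{iteration} of an operator $\Phi$, monotone or not, is a sequence
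$\la X_\xi\ra_{\xi\le\lambda}$ with
\[
X_0=\emptyset,\qquad X_{\xi+1}=X_\xi\cup\Phi(X_\xi),\qquad
X_\xi=\bigcup_{\eta<\xi}X_\eta\ \text{ for limit }\xi.
\]
It is \emph{complete} if $\Phi(X_\lambda)\subseteq X_\lambda$. In second order
arithmetic, a complete iteration is represented by the order in which numbers
enter it.

\begin{Definition}\label{mi}
$\PMI$ is the following scheme. If $\Phi$ is monotone and ``$n\in\Phi(X)$'' is
given by a $\Pi^1_2$ formula, possibly with set parameters, then there is a
prewellorder $\preceq$ of a set $P\subseteq\om$ such that, writing
$P_n=\{m\mid m\prec n\}$,
\[
\Phi(P)\subseteq P\qquad\text{and}\qquad
\{m\mid m\preceq n\}=P_n\cup\Phi(P_n)\ \text{ for all }n\in P.
\]
\end{Definition}

In particular, $n\in\Phi(P_n)$ for every $n\in P$.

Section~\ref{sec:det} proves (2)$\Rightarrow$(1), with the same bound on the
definability of strategies as in \cite{Ha}. Section~\ref{sec:mi} gives a
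condition on an illfounded model under which its standard levels satisfy $\PMI$.
Section~\ref{sec:game} obtains such a model from determinacy, proving
(1)$\Rightarrow$(3). The implication (3)$\Rightarrow$(2) is trivial. Unless
stated otherwise we work in $\PCA$, with countable ordinals and transitive sets
coded as in \cite[\S\S VII.3--4]{Si}.

\section{Determinacy from monotone induction}\label{sec:det}

\emph{Positions} are elements of $\om^{<\om}$, \emph{plays} are elements of
$\om^\om$, and $[p]$ is the set of plays extending $p$. Player I moves at
positions of even length, and in the game $G(C)$ he wins the plays in $C$. A
strategy $\sigma$ for I \emph{wins $C$ from $p$} if $C$ contains every play in
$[p]$ that follows $\sigma$ from $p$ onward. We say \emph{I wins $C$ from $p$}
if there is such a $\sigma$. For arithmetical $C$, this is a $\Sigma^1_2$
statement.

Every $\beta$-model satisfies $\ACA$. Over $\ACA$, the scheme $\PMI$ applied to
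constant operators gives $\PPCA$, which proves the choice scheme $\SAC$
\cite[VII.6.9]{Si}.

\begin{Theorem}\label{det}
Let $\N$ be a countably coded $\beta$-model of $\PMI$, let $z\in\N$, and let $A$
be $\Sigma^0_3(z)$. Then either I has a winning strategy for $G(A)$ in $\N$, or
II has one that is $\Delta^1_3(z)$-definable over $\N$.
\end{Theorem}

The main step is that II can afford to concede an open set covering any given
$\boldsymbol{\Pi}^0_2$ part of the payoff.

\begin{Lemma}\label{cover}
Work in $\ACA+\PMI$. Let $B\subseteq C$ be sets of plays, with
$B\in\boldsymbol{\Pi}^0_2$ and $C\in\boldsymbol{\Sigma}^0_3$. If I does not win
$C$ from $p$, then there is an open set $O\supseteq B\cap[p]$ such that I does
not win $C\cup O$ from $p$.
\end{Lemma}

\begin{proof}
Write $B=\{f\mid(\forall n)(\exists i)R(n,f\rst i)\}$, and let $\ell(q)$ be the
largest $l\le|q|$ such that $(\forall n<l)(\exists i\le|q|)R(n,q\rst i)$. Let
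$U$ consist of $p$ and the proper extensions of $p$ at which $\ell$ increases.
Then $B\cap[p]$ is the set of plays with infinitely many initial segments in
$U$. For a position $q$ and a set $X$ of positions, put
\begin{align*}
C(q,X)&=C\cup\{f\mid(\exists i>|q|)\ f\rst i\in U\setminus X\},\\
\Phi(X)&=\{q\mid\text{I does not win $C(q,X)$ from $q$}\}.
\end{align*}
This operator is monotone and $\boldsymbol{\Pi}^1_2$. Let $P$ and $\preceq$ be
as in Definition~\ref{mi}.

\begin{Claim}
$p\in P$.
\end{Claim}
\begin{proof}
Since $\Phi(P)\subseteq P$, we can use $\SAC$ to choose, for each $q\notin P$, a
strategy $\sigma_q$ that wins $C(q,P)$ from $q$. Suppose $p\notin P$. Starting
at $p$, let I follow $\sigma_p$, and switch to $\sigma_q$ whenever a new
position $q\in U\setminus P$ is reached. If he switches infinitely often, the
play is in $B\subseteq C$. Otherwise, let $\sigma_q$ be the last strategy he
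adopts. The play is in $C(q,P)$ and does not meet $U\setminus P$ beyond $q$, so
again it is in $C$. Thus I wins $C$ from $p$, contrary to hypothesis.
\end{proof}

Call $q\in U$ \emph{descending} if its initial segments in $U$, listed as
$p=q_0\subsetneq\dots\subsetneq q_l=q$, all lie in $P$ and satisfy
$q_0\succ\dots\succ q_l$. By the claim, $p$ is descending. Let
\[
O=\{f\mid\text{some initial segment of $f$ is in $U$ and is not descending}\}.
\]
This set is open, and it includes $B\cap[p]$ because $\prec$ is wellfounded.

Suppose $\sigma$ wins $C\cup O$ from $p$. Among the descending positions that
can be reached from $p$ when I follows $\sigma$, let $q$ be $\prec$-minimal.
Consider a play $f\in[q]\setminus C$ that follows $\sigma$ from $q$ onward. Then
$f\in O$. As the initial segments of $q$ in $U$ are all descending, $f$ must
meet $U$ beyond $q$; let $r$ be the first position where it does. If $r\prec q$,
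then $r$ is descending, against the choice of $q$. So $r\in U\setminus P_q$, and
$f\in C(q,P_q)$. We have shown that $\sigma$ wins $C(q,P_q)$ from $q$, which
contradicts $q\in\Phi(P_q)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{det}]
A strategy that is winning in $\N$ is truly winning, since $\N$ is a
$\beta$-model. So assume that in $\N$, I does not win $A$ from $\emptyset$.
Write $A=\bigcup_k B_k$, with the $B_k$ uniformly $\Pi^0_2(z)$. In the course of
play, II constructs open sets $\emptyset=O_0\subseteq O_1\subseteq\cdots$ with
codes in $\N$ so that, if $p_k$ is the position of length $2k$, then
\begin{equation}\tag{$*$}\label{inv}
\N\models\text{``I does not win $A\cup O_k$ from $p_k$.''}
\end{equation}
At $p_k$ she applies Lemma~\ref{cover} in $\N$ to $B_k\subseteq A\cup O_k$, and
adds the resulting open set to $O_k$ to form $O_{k+1}$. When I plays $i$, she
answers with the least $j$ such that, in $\N$, I does not win $A\cup O_{k+1}$
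from $p_k{}^\frown\la i,j\ra$. There is such a $j$, as otherwise $\SAC$ in $\N$
would give a strategy winning $A\cup O_{k+1}$ from $p_k$. This is a recursion on
indices of sets in $\N$ whose steps are arithmetical in the code of $\N$, so it
defines a strategy $\tau$. At positions where II has already departed from
$\tau$, let $\tau$ play $0$.

Suppose a play $f$ according to $\tau$ lies in $B_k$. The inclusion
$B_k\cap[p_k]\subseteq O_{k+1}$ is $\Pi^1_1$ and holds in $\N$, so
$f\in O_{k+1}$. Hence $[p_l]\subseteq O_{k+1}\subseteq O_l$ for some $l>k$,
contradicting \eqref{inv} at $l$. So $\tau$ is winning.

It remains to compute the complexity of $\tau$ over $\N$. The open set of
Lemma~\ref{cover} is defined arithmetically from the data and $\preceq$, and
$\preceq$ is uniquely determined by the conditions in Definition~\ref{mi}. By
$\SAC$, those conditions amount to a conjunction of a $\Sigma^1_2$ and a
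$\Pi^1_2$ formula. The same is true of the condition defining $j$, and therefore
of the statement that a finite sequence of prewellorders, open sets and moves
obeys the recursion. Now $\tau(s)=j$ holds just when some such sequence either
answers $s$ with $j$, or shows that II has departed from $\tau$ in $s$ while
$j=0$. So the graph of $\tau$ is $\Sigma^1_3(z)$ over $\N$. Since $\tau$ is
total, it is $\Delta^1_3(z)$.
\end{proof}

\section{$\boldsymbol{\Pi}^1_2$ monotone induction from illfounded models}
\label{sec:mi}

We take $\KP$ to include Infinity and the full scheme of Foundation, and use
$\Sigma$-recursion and the absoluteness of the $L$-hierarchy as developed in
\cite[Chapters I--II]{Ba}. The classes $\Sigma_n$ and $\Pi_n$ are defined with
blocks of like quantifiers, so they are closed under conjunction by logic alone.

Let $\M$ be a countable $\om$-model of $\KPL$. Its wellfounded part exists by
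$\PCA$, and we treat it as a transitive set. The ordinals in it are
\emph{standard}, and $\gamma=\wfo(\M)$ is their order type. By the Truncation
Lemma \cite[\S II.8]{Ba} the wellfounded part is admissible, and hence so is
$L_\gamma$. For an ordinal $a$ of $\M$, we write $L_a$ for $(L_a)^\M$. If $a$ is
nonstandard, then $L_a$ is an end extension of $L_\gamma$.

An ordinal of $\M$ whose predecessors are all standard is itself standard. Thus
there is no least nonstandard ordinal, and \emph{any set of standard ordinals
that belongs to $\M$ is bounded below $\gamma$}.

\begin{Theorem}\label{model}
Let $\M$ be a countable illfounded $\om$-model of $\KPL$, and let
$\gamma=\wfo(\M)$. Suppose there is a real $x$ such that
\begin{enumerate}
\item[(a)] $x$ computes the elementary diagram of $\M$;
\item[(b)] $x$ computes $\Th(L_\gamma,\in,\bar z)$ for each finite tuple
$\bar z$ from $L_\gamma$;
\item[(c)] $x$ computes no infinite descending sequence of ordinals of $\M$.
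\end{enumerate}
Then $\Pw(\om)\cap L_\gamma$ is a $\beta$-model of $\PMI$.
\end{Theorem}

Fix such $\M$, $\gamma$ and $x$ for the rest of the section. Given a finite
tuple $\bar z$ from $L_\gamma$, call an ordinal $a$ of $\M$
\emph{$\bar z$-reflecting} if it is nonstandard, and every $\Sigma_2$ sentence
true in $L_a$ whose parameters are natural numbers or entries of $\bar z$ is
true in $L_\gamma$.

\begin{Lemma}\label{reflect}
For every $\bar z$ and every nonstandard $a_0$, there is a $\bar z$-reflecting
$a\le a_0$.
\end{Lemma}

\begin{proof}
Suppose not. Given a nonstandard $a_i\le a_0$, search for an ordinal $b<a_i$ of
$\M$, a tuple $\bar u$ from $L_{b+1}$, and a $\Pi_1$ formula $\psi$ with
parameters as above, such that
\[
L_{a_i}\models\psi(\bar u)\qquad\text{and}\qquad
L_\gamma\models\neg(\exists\bar v)\psi(\bar v).
\]
The search is recursive in $x$ by (a) and (b), and it succeeds because $a_i$ is
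not $\bar z$-reflecting. Let $a_{i+1}$ be the first $b$ found. It is
nonstandard, for otherwise $\bar u$ would lie in $L_\gamma$ and satisfy $\psi$
there by downward absoluteness. So $x$ computes an infinite descending sequence
$\la a_i\ra_{i\in\om}$, contrary to (c).
\end{proof}

\begin{Lemma}\label{closure}
Let $\Phi:\Pw(\om)\cap L_\gamma\to\Pw(\om)$ be monotone, and suppose
``$n\in\Phi(X)$'' is $\Pi_1$ over $L_\gamma$ with parameters. Then $L_\gamma$
contains a complete iteration of $\Phi$.
\end{Lemma}

\begin{proof}
Replacing $\Phi(X)$ by $X\cup\Phi(X)$, we may assume that
$\Phi=\Phi_{L_\gamma}$, where
\[
\Phi_w(X)=X\cup\{n\in\om\mid(\forall v\in w)\,\varphi(n,X,v)\}
\]
and $\varphi$ is $\Delta_0$ with parameters $\bar z$ from $L_\gamma$. We include
$\om$ among the parameters. Evaluating $\varphi$ in $\M$ gives $\Phi_w(X)$ a
meaning for all $w$ and $X\subseteq\om$ in $\M$ as well. Enlarging $w$ can only
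shrink $\Phi_w(X)$. The operators $\Phi_w$ need not be monotone.

By Lemma~\ref{reflect}, fix two $\bar z$-reflecting ordinals $a<c$. By
$\Sigma$-recursion in $\M$, form the iteration $h=\la X_\xi\ra_{\xi\le a}$ of
$\Phi_{L_a}$. Call $\xi\le a$ \emph{settled} if $h\rst(\xi+1)$ belongs to $L_a$
and is also an iteration of $\Phi_w$ for some $w\in L_a$. The ordinal $a$ is not
settled, since $a\notin L_a$. So in $\M$ there is a least $\lambda\le a$ such
that
\begin{equation}\tag{$**$}\label{stop}
\text{either $\lambda$ is not settled, or }\Phi_{L_a}(X_\lambda)=X_\lambda.
\end{equation}
We show that $h\rst(\lambda+1)$ is the required iteration.

Let $S(X)$ be the following $\Sigma_2$ formula:
\begin{quote}
there are $w$ and an iteration $\la Y_\eta\ra_{\eta\le\mu}$ of $\Phi_w$ with
$Y_\mu=X$ such that, for all $v$, we have
$(\forall\eta<\mu)(\forall n\in Y_{\eta+1}\setminus Y_\eta)\,
\varphi(n,Y_\eta,v)$.
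\end{quote}
Interpreted in $K=L_a$ or $K=L_\gamma$, it says that $X$ is the last term of a
sequence in $K$ which is an iteration both of $\Phi_K$ and of some $\Phi_w$ with
$w\in K$. In particular, $L_a\models S(X_\xi)$ for all $\xi<\lambda$. Any two
iterations of $\Phi$ in $L_\gamma$ agree on their common domain. So the sets
satisfying $S$ in $L_\gamma$ are wellordered by inclusion, and if
$Y\subsetneq Z$ are two of them, then $\Phi(Y)\subseteq Z$.

\begin{Claim}\label{correct}
If $\xi<\lambda$, then $X_\xi\in L_\gamma$, $L_\gamma\models S(X_\xi)$, and
$\Phi(X_\xi)=X_{\xi+1}$.
\end{Claim}
\begin{proof}
By minimality of $\lambda$ there is $n\in X_{\xi+1}\setminus X_\xi$. So $X_\xi$
satisfies in $L_a$ the $\Sigma_2$ formula
\[
\theta(X):\qquad S(X)\ \wedge\ n\notin X\ \wedge\ (\forall v)\varphi(n,X,v).
\]
Since $a$ is $\bar z$-reflecting, some $Y$ satisfies $\theta$ in $L_\gamma$. As
$\theta$ requires $n\in\Phi(Y)\setminus Y$, the observation preceding the claim
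shows that $Y$ is unique. Therefore, for any $\Sigma_2$ formula $\chi$ with the
permitted parameters, reflecting the sentence
$(\exists X)(\theta(X)\wedge\chi(X))$ gives
\[
L_a\models\chi(X_\xi)\quad\Longrightarrow\quad L_\gamma\models\chi(Y).
\]
Apply this, for each $m\in\om$, to the formulas $m\in X$ and
$(\forall v)\varphi(m,X,v)$ and to their negations. We obtain $Y=X_\xi$ and
$\Phi(Y)=\Phi_{L_a}(X_\xi)=X_{\xi+1}$.
\end{proof}

\begin{Claim}\label{bounded}
The ordinal $\lambda$ is standard and settled, and
$h\rst(\lambda+1)\in L_\gamma$.
\end{Claim}
\begin{proof}
The sets $X_\xi$ for $\xi<\lambda$ are strictly increasing, and by
Claim~\ref{correct} they belong to a family wellordered by inclusion. So
$\lambda$ is standard.

For $\xi<\lambda$ and $m\in\om\setminus X_{\xi+1}$, let $b(\xi,m)$ be the least
$b\le a$ in $\M$ with $m\notin\Phi_{L_b}(X_\xi)$. This function belongs to $\M$.
Its values are standard, because $m\notin\Phi_{L_\gamma}(X_\xi)$ by
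Claim~\ref{correct}. Hence they are bounded by some $\delta<\gamma$, and then
$\Phi_{L_\delta}(X_\xi)=X_{\xi+1}$ for all $\xi<\lambda$. So $h\rst(\lambda+1)$
is an iteration of $\Phi_{L_\delta}$. It belongs to $L_\gamma$ by
$\Sigma$-recursion there, and $w=L_\delta$ witnesses that $\lambda$ is settled.
\end{proof}

By the two claims, $h\rst(\lambda+1)$ is an iteration of $\Phi$ in $L_\gamma$,
and \eqref{stop} gives $\Phi_{L_a}(X_\lambda)=X_\lambda$. To see that the
iteration is complete, let $n\in\om\setminus X_\lambda$. The $\Sigma_1$ sentence
\[
(\exists w)(\exists Y)\,(Y\subseteq\om\ \wedge\ \Phi_w(Y)=Y\ \wedge\ n\notin Y)
\]
holds in $L_c$, with witnesses $L_a$ and $X_\lambda$. Since $c$ is
$\bar z$-reflecting, it has witnesses $w,Y\in L_\gamma$. Then
$\Phi(Y)\subseteq\Phi_w(Y)=Y$. By monotonicity of $\Phi$ and induction,
$X_\xi\subseteq Y$ for all $\xi\le\lambda$, and so
$\Phi(X_\lambda)\subseteq\Phi(Y)\subseteq Y$. Thus $n\notin\Phi(X_\lambda)$.
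\end{proof}

\begin{proof}[Proof of Theorem~\ref{model}]
Let $\N=\Pw(\om)\cap L_\gamma$, an $\om$-model of $\ACA$. Given a tree
$T\subseteq\om^{<\om}$ in $\N$, apply Lemma~\ref{closure} to the operator
\[
X\mapsto\{s\in T\mid\text{every immediate successor of $s$ in $T$ is in $X$}\},
\]
obtaining a complete iteration $\la X_\xi\ra_{\xi\le\lambda}\in L_\gamma$. If
$X_\lambda=T$, then sending each node to the stage at which it enters gives an
ordinal rank function for $T$ in $L_\gamma$. If not, every node of the nonempty
set $T\setminus X_\lambda$ has an immediate successor in that set, so $T$ has a
branch in $\N$. Thus every illfounded tree in $\N$ has a branch in $\N$, and by
the Kleene normal form theorem $\N$ is a $\beta$-model.

Now let $\Phi$ be an operator that is $\boldsymbol{\Pi}^1_2$ and monotone in the
sense of $\N$. By the normal form theorem there are trees $T_{n,X,Y}$, uniformly
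recursive in $X$, $Y$ and the parameters, such that $\N\models n\in\Phi(X)$ just
when $T_{n,X,Y}$ has a branch in $\N$ for every $Y\in\N$. By the previous
paragraph, this holds just when there are no $Y\subseteq\om$ and $r$ in
$L_\gamma$ such that $r$ is a rank function for $T_{n,X,Y}$. That condition is
$\Pi_1$ over $L_\gamma$, so Lemma~\ref{closure} gives a complete iteration of
$\Phi$ in $L_\gamma$. Its associated prewellorder lies in $\N$ and satisfies
Definition~\ref{mi} there.
\end{proof}

\section{Illfounded models from determinacy}\label{sec:game}

We need two standard consequences of $\PCA$. The first is that every countable
ordinal lies below a countable admissible ordinal; this follows from the
existence of hyperjumps (see \cite{Sa}). The second is Shoenfield absoluteness:
every nonempty lightface $\Pi^1_1$ set of reals has a member in $L$
\cite[\S VII.4]{Si}. In particular, a player who has a winning strategy in a
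lightface $\Sigma^0_3$ game has one in $L$.

In a model of $\KPL$, the elements definable without parameters form an
elementary submodel, since one can take $<_L$-least witnesses. So each complete
consistent extension $y$ of $\KPL$ has a pointwise definable model $\M_y$,
unique up to isomorphism. We represent its elements by their defining formulas,
which makes its elementary diagram uniformly recursive in $y$. If $\M_y$ is an
$\om$-model, then $y$ computes every real in $\M_y$, and $y\notin\M_y$ by
Tarski's theorem on the undefinability of truth. Recall also that a wellfounded
model of $\KPL$ is isomorphic to an admissible level of $L$.

\begin{Theorem}\label{game}
If every lightface $\Sigma^0_3$ game is determined, then there are $\M$ and $x$
satisfying the hypotheses of Theorem~\ref{model}.
\end{Theorem}

The following well-known fact supplies the reals we shall play.

\begin{Lemma}\label{pointwise}
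Every real in $L$ belongs to a pointwise definable admissible $L_\alpha$.
\end{Lemma}

\begin{proof}
Let $L_\alpha$ be the first admissible level containing the real. Its definable
elements form an elementary submodel $H$, which collapses to an admissible
$L_{\bar\alpha}$ with $\bar\alpha\le\alpha$. By elementarity, $H$ contains a
real that lies in no admissible level below $L_\alpha$. The collapse fixes this
real, so $\bar\alpha=\alpha$. Hence $L_\alpha$ is isomorphic to $H$, which is
pointwise definable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{game}]
Consider the game in which I's moves form a real $x$ and II's moves form a real
$y$, and II wins just when all of the following hold.
\begin{enumerate}
\item[(i)] $y$ is the characteristic function of a complete consistent extension
of $\KPL$, and $\M_y$ is an $\om$-model.
\item[(ii)] $x$ does not compute $y'$.
\item[(iii)] $x$ computes no infinite descending sequence of ordinals of $\M_y$.
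\end{enumerate}
Condition (i) is $\Pi^0_2$: its last clause says that every formula which,
according to $y$, defines a natural number defines one of $0,1,2,\dots$. For a
fixed index $e$, the statement ``$\{e\}^x$ is total and equals $y'$'' is
$\Pi^0_2$. So is ``$\{e\}^x$ is total, and for each $i$, according to $y$, the
formulas $\{e\}^x(i)$ and $\{e\}^x(i+1)$ define ordinals, the second smaller
than the first.'' Thus I's payoff set is lightface $\Sigma^0_3$.

\begin{Claim}
No strategy for I is winning.
\end{Claim}
\begin{proof}
Otherwise there is a winning strategy $\sigma\in L$. Take $L_\alpha\ni\sigma$ as
in Lemma~\ref{pointwise}, and let II play $y=\Th(L_\alpha)$ against $\sigma$.
Then $\M_y\cong L_\alpha$, so (i) and (iii) hold. Also $\sigma\le_T y$, so I's
real $x$ is recursive in $y$, and (ii) holds. So II wins this play.
\end{proof}

By determinacy II has a winning strategy $\tau$, which we may take in $L$. Take
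$L_\alpha\ni\tau$ as in Lemma~\ref{pointwise}, and put $t=\Th(L_\alpha)$. Let I
play $x=t'$, and let $y$ be the response of $\tau$. Then (i)--(iii) hold, and
$y\le_T x$ because $\tau\le_T t$. So $\M=\M_y$ is an $\om$-model of $\KPL$
satisfying (a) and (c) of Theorem~\ref{model}. Put $\gamma=\wfo(\M)$.

If $\gamma>\alpha$, then $L_\alpha\in\M$, and so $t\in\M$. The reals of $\M$ are
closed under the jump and Turing reducibility, so $y\in\M$, which is impossible.
Hence $\gamma\le\alpha$. Since $L_\alpha$ is pointwise definable, $L_\gamma$ and
each of its elements are definable over $L_\alpha$ without parameters. So $t$
computes $\Th(L_\gamma,\in,\bar z)$ for every finite tuple $\bar z$ from
$L_\gamma$, and (b) follows.

Finally, if $\M$ were wellfounded we would have $y=\Th(L_\gamma)\le_T t$. Then
$y'\le_T t'=x$, contrary to (ii). So $\M$ is illfounded.
\end{proof}

Theorems~\ref{game} and~\ref{model} give (1)$\Rightarrow$(3) of
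Theorem~\ref{main}, and Theorem~\ref{det} gives (2)$\Rightarrow$(1). Since
(3)$\Rightarrow$(2) is trivial, Theorem~\ref{main} is proved.

\end{document}
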